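\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{prop}{\bf Proposition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{dfn}{\bf Definition}
\newtheorem{cor}{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\title{Non-existence of 2-convex affine structures on twisted Seifert manifolds
with hyperbolic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed Seifert 3-manifold with hyperbolic base and non-zero
Euler number carries no 2-convex affine structure, and no affine structure whose
holonomy is free of contractions. This extends the theorem of Carri\`ere, Dal'bo
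and Meigniez, which requires a parallel volume. The proof studies the convex
sets over which the fibre can be realised as a cycle.
\end{abstract}

\section{Introduction}

Since Benz\'ecri \cite{Benz} showed that a closed affine surface has zero Euler
characteristic, it has been a basic problem to decide which closed 3-manifolds
carry a flat affine structure; see \cite{CarQ,Gold} for background. Five of the
six Seifert geometries are understood in this respect. Spherical manifolds are
never affine, Euclidean and Nil manifolds have complete structures \cite{FG},
and the product of a circle with a closed orientable surface is a quotient of a
cone over a projective surface. The remaining geometry is that of
$\widetilde{\SL}_2(\R)$. It comprises the Seifert manifolds with hyperbolic base
and non-zero Euler number, for instance the unit tangent bundles of closed
hyperbolic surfaces.

Two kinds of structures have been excluded on these manifolds. Carri\`ere,
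Dal'bo and Meigniez \cite{CDM} dealt with those having a parallel volume, a case
revisited by Alexandre \cite{Alex}. Barbot and Choi \cite{Barbot,ChoiRad} dealt
with the radiant ones, whose holonomy fixes a point. As far as we know, no
result has been available for general holonomy groups which preserve neither a
volume nor a point.

We settle the question for all structures which are 2-convex in the sense of
Carri\`ere, without any assumption on the holonomy. This class contains the
convex structures and those with parallel volume \cite{Car}, and it supplies the
main pieces in Choi's decomposition of closed affine 3-manifolds \cite{ChoiDec}.
The same proof excludes every structure whose holonomy contains no contraction.
We do not exclude structures which are not 2-convex and do have a contraction in
their holonomy.

Several ideas are borrowed. The compactness argument of Section~2 is
Carri\`ere's \cite{Car}. Section~3 is a version for immersed domains of the
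Lefschetz-type property of two-convex sets \cite{Gromov}. The sign condition of
Section~6 is analogous to the opposite sign lemma of Margulis \cite{Marg}.
Section~8 adapts the correspondence of Mess \cite{Mess} between cocycles and
measured laminations; for affine deformations of general convex cones, see
\cite{NS}.

The paper is organised as follows. Section~2 contains the definitions and the
main theorem. Sections~3 and~4 introduce linked convex sets and prove an
intersection property for them. We use it to show that the fibre has trivial
holonomy (Section~5), that the linear holonomy is irreducible (Section~6), and
that it preserves a convex domain in the projective plane (Section~7). This last
situation is ruled out in Section~8.

\section{Affine structures and 2-convexity}

Let $M$ be a closed connected affine 3-manifold with fundamental group $\Gamma$,
developing map $D\colon\tM\to\R^3$ and holonomy $\rho$. We write $V$ for the
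vector space underlying $\R^3$, and $\rho(\gamma)x=L(\gamma)x+u(\gamma)$. A
\emph{contraction} is an affine map whose linear part has all its eigenvalues of
modulus less than 1. Homology has real coefficients.

\begin{dfn}
$M$ is 2-convex if, for every closed tetrahedron $T$ and every open face $F$ of
$T$, each affine immersion $T\setminus F\to M$ extends to $T$.
\end{dfn}

\begin{thm}\label{main}
Let $M$ be a closed Seifert 3-manifold with hyperbolic base orbifold and
non-zero Euler number. Then $M$ has no 2-convex affine structure, and no affine
structure whose holonomy is free of contractions.
\end{thm}

Both hypotheses will be used only through the following extension property. A
\emph{round body} is a smooth, strictly convex compact body in $\R^3$.

\begin{quote}
(H) If $K$ is a round body and $W$ is a neighbourhood of a point
$y\in\partial K$, then every section of $D$ over $W\setminus K$ extends to a
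neighbourhood of $y$.
\end{quote}

\begin{prop}\label{H}
If $M$ is 2-convex, or if its holonomy contains no contraction, then (H) holds.
\end{prop}
\begin{proof}
Let $\sigma$ be the section, and let $H$ be the closed half-space which meets
$K$ only at $y$. Let $x_n$ tend to $y$ along the outer normal. It suffices to
show that $\sigma(x_n)$ has an accumulation point, since the local section
through that point then agrees with $\sigma$. In the 2-convex case, apply the
definition to a small tetrahedron in $H$ which has $y$ in an open face.

Suppose now that there is no contraction, so that $\|L(\gamma)\|\geq1$ for all
$\gamma$, and that $\sigma(x_n)$ leaves every compact set. Write
$\sigma(x_n)=\gamma_nm_n$ with $m_n$ in a compact set. For small $r$, the
$r$-ball about $D(m_n)$ lifts at $m_n$, and the images of these lifts under
$\gamma_n$ also leave every compact set. Each image develops onto an ellipsoid
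containing a segment of length $r$ centred at $x_n$. One half of this segment
lies in $H\setminus\{y\}$, and there its lift is given by $\sigma$. The far end
of that half stays in a compact subset of $W\setminus K$, a contradiction.
\end{proof}

From now on we assume that $M$ is as in Theorem~\ref{main} and has an affine
structure satisfying (H), and we look for a contradiction. We may pass to finite
covers. So we take $M$ to be a circle bundle with Euler number $e\neq0$ over a
closed oriented surface $\Sigma$ of genus at least 2. Then $\tM$ is
contractible, the class $z$ of the fibre is central, $z^e$ is a product of
commutators, and $\pi=\Gamma/\langle z\rangle=\pi_1(\Sigma)$. We also take
$\rho(\Gamma)$ torsion-free, with connected Zariski closure. Passing to the
subgroup generated by squares, we arrange that $\det L>0$ and that $L$ preserves
the orientation of each invariant subspace.

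We shall use two known facts.
\begin{itemize}
\item A closed radiant affine 3-manifold fibres over the circle
\cite{Barbot,ChoiRad}. Our $M$ does not, so none of its affine structures is
radiant.
\item Every representation sufficiently close to $\rho$ is the holonomy of an
affine structure on $M$ (the Ehresmann--Thurston principle, see \cite{Gold}).
\end{itemize}

\section{A homological form of 2-convexity}

Let $Q$ be a 3-manifold with a local diffeomorphism $D\colon Q\to\R^3$
satisfying (H). For $S\subset\R^3$ we put $Q_S=D^{-1}(S)$.

\begin{prop}\label{hartogs}
We have $H_2(Q)=0$, and $H_1(Q_U)\to H_1(Q)$ is injective for every open convex
set $U$.
\end{prop}
\begin{proof}
Let $K$ be a round body, with the origin chosen in its interior. Let $\beta$ be
a compactly supported 1-form on $Q$ which is closed outside $Q_K$. A
\emph{primitive over} an open set $W$ will mean a function $f$ on $Q_W$ such that
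$df=\beta$ and $D\colon\operatorname{supp}f\to W$ is proper.

The difference of two primitives is locally constant, and its support is a
finite covering of $W$. Hence two primitives over a connected set coincide as
soon as they do so over a non-empty open subset. Over a simply connected set,
they differ by a finite combination of indicator functions of sections of $D$.
Primitives exist over small balls disjoint from $K$, because over such a ball
the support of $\beta$ lies in finitely many lifts of the ball.

We claim that the zero primitive, defined outside $rK$ for large $r$, extends
over $\R^3\setminus K$. Let $r_0$ be the infimum of the $r\geq1$ for which it
extends outside $rK$, and suppose that $r_0>1$. Near a point
$y\in\partial(r_0K)$, it differs from a local primitive by a combination of
indicator functions of sections. By (H) it therefore extends across $y$. If we
use boxes in polar coordinates adapted to $K$, these local extensions agree on
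overlaps by uniqueness. This contradicts the definition of $r_0$ and proves the
claim. Call the extension $f$.

Suppose that a compactly supported 2-form on $Q_U$ equals $d\beta$, with $\beta$
compactly supported in $Q$. Choose $K\subset U$ containing the image of its
support, and a smooth function $\theta$ on $\R^3$ which is 0 near $K$ and 1
outside a compact subset of $U$. Then $\beta-d((\theta\circ D)f)$ has compact
support in $Q_U$. So $H^2_c(Q_U)\to H^2_c(Q)$ is injective.

If $\beta$ is closed, choose $K$ far from $D(\operatorname{supp}\beta)$. By
uniqueness $f$ vanishes near $Q_K$, so it extends to a compactly supported
primitive on $Q$. Thus $H^1_c(Q)=0$. Both statements now follow by Poincar\'e
duality.
\end{proof}

The group $\Delta$ of diffeomorphisms $\psi$ of $\tM$ with $D\circ\psi=D$ acts
freely and properly, so it is torsion-free. The quotient of $\tM$ by any
subgroup of $\Delta$ is aspherical and inherits (H). Since $H_2(\Z^2)\neq0$, we
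obtain

\begin{cor}\label{cyclic}
$\Delta$ contains no subgroup isomorphic to $\Z^2$.
\end{cor}

\section{Linked convex sets}

In this section we suppose given an element $\psi\neq1$ of $\Delta$ which
commutes with $\Gamma$. Then $\ker\rho\subset\langle z\rangle$. Indeed, by
Corollary~\ref{cyclic} each element of $\ker\rho$ has a non-zero power in
$\langle\psi\rangle$, while $\pi$ is torsion-free with trivial centre. In
particular, $\rho(\Gamma)$ is not virtually solvable.

Put $N=\tM/\langle\psi\rangle$. Then $H_1(N)=\R$, and $\Gamma$ acts on $N$
compatibly with $\rho$.

\begin{dfn}
An open convex subset $U$ of $\R^3$, or of a plane, is essential if
$H_1(N_U)\to H_1(N)$ is non-zero. A compact convex set is linked if all its open
convex neighbourhoods in $\R^3$ are essential.
\end{dfn}

Linked sets exist: take the convex hull of the image of a loop generating
$\pi_1(N)$. They are non-empty, and the holonomy permutes them. As an
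illustration, if $N$ were the complement of a line, they would be the compact
convex sets meeting that line. Separation by a plane is always meant to be
strict.

\begin{prop}\label{slice}
Let $K_1,\ldots,K_4$ be linked, and let $P$ be a plane which separates $K_1$
from $K_2$ and $K_3$ from $K_4$. Then $H_1(N_P)=\R$, and the set
$$
P\cap\conv(K_1\cup K_2)\cap\conv(K_3\cup K_4)
$$
is linked.
\end{prop}
\begin{proof}
A 1-cycle of $N_P$ which bounds in $N$ bounds over both half-spaces of $P$, by
Proposition~\ref{hartogs}. As $H_2(N)=0$, the Mayer--Vietoris sequence shows
that it bounds in $N_P$. So $H_1(N_P)\to H_1(N)$ is injective.

Next, let $W\subset P$ be a union of two open convex sets. Every point of
$P\setminus W$ lies on a ray in $P\setminus W$. Therefore $N_P\setminus N_W$ has
no non-empty compact open subset, and $H_2(N_P,N_W)=0$ by duality. Thus
$H_1(N_W)\to H_1(N)$ is injective as well.

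Let $U_1$ and $U_2$ be open convex neighbourhoods of the two hulls, and put
$W_i=U_i\cap P$. The plane cuts $U_i$ into two essential halves, while
$H_1(N_{U_i})$ has dimension one. By Mayer--Vietoris, $H_1(N_{W_i})\neq0$, so
$W_i$ is essential. The same argument applied to $W_1\cup W_2$ shows that
$W_1\cap W_2$ is essential. It remains to shrink $U_1$ and $U_2$.
\end{proof}

A \emph{ladder} in the direction $w\neq0$ is a sequence of linked sets
$K_n\subset B+t_nw$, with $B$ bounded and $t_n\to+\infty$.

\begin{prop}\label{ladder}
If there is a ladder in the direction $w$, then the holonomy preserves a line
parallel to $w$.
\end{prop}
\begin{proof}
Suppose that $w'=L(\gamma)w$ is not parallel to $w$, and choose a covector with
$\xi(w)=\xi(w')=1$. For large $R$, and then large $n$, the plane $\xi=R$
separates $K_1$ from both $K_n$ and $\rho(\gamma)K_n$. It cuts the two hulls
within bounded distance of $Rw$ and $Rw'$ respectively. These slices are
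disjoint for large $R$, contrary to Proposition~\ref{slice}. Hence $L$ preserves
the oriented line $\R w$.

Fix $\xi$ with $\xi(w)=1$. Consider the compact convex sets $C\subset\R^3/\R w$
over which there are linked sets with $\min\xi$ arbitrarily large. This family
is non-empty and invariant. Proposition~\ref{slice}, applied to the planes
$\xi=R$, shows that it is closed under finite intersections. The intersection of
all its members is thus a non-empty invariant compact convex set, and its
barycentre gives the required line.
\end{proof}

\section{The holonomy of the fibre}

\begin{prop}\label{fibre}
The fibre has trivial holonomy.
\end{prop}
\begin{proof}
Regard $\R^3$ as an affine hyperplane in $\R^4$, so that $\rho$ becomes a linear
representation. The complex generalised eigenspaces of $h=\rho(z)$ are
invariant, and $h^e$ has determinant 1 on each of them. Hence some power $h^k$,
$k\geq1$, is unipotent.

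Suppose that $h\neq1$. Then $h^k=\exp X$ for a non-zero affine vector field
$X(x)=Ax+b$, with $A$ nilpotent. This field is invariant under the holonomy, so
it defines a flow $\phi_t$ on $M$ and on $\tM$. The map $\psi=z^{-k}\phi_1$
belongs to $\Delta$ and commutes with $\Gamma$.

Assume first that $\psi=1$. The flow is then a locally free circle action on
$M$. Its orbit space is an orbifold of negative Euler characteristic, because
$\Gamma$ is not virtually solvable. Consider the subspace
$S=\operatorname{im}A+\R b$ spanned by the values of $X$.
\begin{itemize}
\item If $\dim S=1$, the projection to $\R^3/S$ gives the orbit space an affine
structure.
\item If $\dim S=2$, then $S$ induces a line field on the orbit space.
\item If $\dim S=3$, the planes parallel to $\operatorname{im}A$ are transverse
to $X$ and are permuted affinely by the flow. Again the orbit space is affine.
\end{itemize}
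In each case the Euler characteristic vanishes, by \cite{Benz} or by the
Poincar\'e--Hopf theorem. This is a contradiction.

Hence $\psi\neq1$, and Section~4 applies. The centraliser of a non-zero
nilpotent $3\times3$ matrix is solvable, whereas $\rho(\Gamma)$ is not. So $A=0$
and $L$ fixes $b$. The flow descends to $N$ and translates linked sets, which
produces a ladder in the direction $b$. By Proposition~\ref{ladder}, $\Gamma$
acts by translations on a line parallel to $b$, and $z$ acts non-trivially. This
is impossible, as $z^e$ is a product of commutators.
\end{proof}

We can therefore take $\psi=z$. The holonomy is now a faithful representation of
$\pi$, which acts freely and properly on $N$. We write $\pi'$ and $\pi''$ for
its first two derived subgroups.

Notice that if a plane $P$ separates two linked sets, then by
Proposition~\ref{slice} exactly one component of $N_P$ has non-zero first
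homology, and this component is an annulus. The stabiliser of $P$ in $\pi$ acts
freely and properly on it. It follows that the stabiliser is virtually cyclic,
and that the quotient of the annulus by any non-trivial subgroup of it is a
closed surface.

\begin{prop}\label{noladder}
There are no ladders, and the holonomy contains no contraction.
\end{prop}
\begin{proof}
A ladder in the direction $w$ gives an invariant line, which $\pi''$ fixes
pointwise. The image of $\pi''$ in $\SL(V/\R w)$ is not virtually solvable, so
some $\delta\in\pi''$ has hyperbolic image. Then $\delta$ preserves each plane
parallel to the sum of its expanding and contracting eigenlines. One such plane
$P$ separates two members of the ladder. On $P$, the map $\delta$ preserves area
and fixes a point. The closed surface obtained from the annulus therefore
carries an area density and a vector field of divergence 2, which is absurd.

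If $g$ is a contraction with fixed point $y$, then $g^nK$ shrinks to $y$ for any
linked $K$. So all points of the orbit of $y$ are linked. They are collinear,
since otherwise a plane separating one of them from two others would violate
Proposition~\ref{slice}. The structure is not radiant, so the orbit contains a
point $y'\neq y$. The points $g^{-n}y'$ then form a ladder.
\end{proof}

Below we shall deform $\rho$ slightly, as a representation of $\pi$, without
creating contractions. By Proposition~\ref{H}, all the preceding results apply
to the deformed structure.

\section{Flaps and irreducibility}

\begin{dfn}
A pair $(p,v)$ of independent vectors is a flap if there are linked sets
$$
K_n\subset\R p_n+[t_n,\infty)\,v+B,
$$
where $B$ is bounded, $t_n\to+\infty$, and $p_n\to p$ within the span of $p$ and
$v$.
\end{dfn}

The set of flaps is invariant under $L$.

\begin{prop}\label{sign}
Any two flaps satisfy $\det(p,p',v)\det(p,p',v')\leq0$.
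\end{prop}
\begin{proof}
Otherwise, one of the covectors $\xi=\pm\det(p,p',\cdot)$ is positive on both
$v$ and $v'$. The planes $\Pi=\langle p,v\rangle$ and $\Pi'=\langle p',v'\rangle$
then meet in a line $\R w$, and we can take $\xi(w)=1$. Put
$\xi_n=\pm\det(p_n,p_n',\cdot)$ and fix a linked set $K_0$. For large $R$, and
then large $n$, the plane $\xi_n=R$ separates $K_0$ from both $K_n$ and $K_n'$.
The two hulls lie within bounded distance of $\Pi$ and $\Pi'$ respectively.
Proposition~\ref{slice} thus provides a linked set within bounded distance of
$Rw$. As $R$ increases we obtain a ladder, contrary to
Proposition~\ref{noladder}.
\end{proof}

\begin{prop}
The linear holonomy is irreducible.
\end{prop}
\begin{proof}
Let $W\subset V$ be an invariant plane. The action on $W$ is not virtually
solvable, so $H^2(\pi,W)=H^0(\pi,W^*)^*=0$. Also $H^1(\pi,V/W)\neq0$. We can
therefore perturb the cocycle $u$ so that the action on the line $\R^3/W$ has no
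fixed point. This action then contains a non-trivial translation, so some plane
parallel to $W$ separates two linked sets. But that plane is preserved by
$\pi''$, which is not virtually cyclic.

Let $\R v$ be an invariant line, with character $\kappa>0$. If $\kappa=1$, the
flow of the parallel vector field $v$ produces a ladder. So $\kappa\neq1$.
Choose a cocycle $c\colon\pi\to\R v$ which is not a coboundary. The
corresponding affine action on a line is non-abelian, so $c$ restricts to a
non-zero homomorphism on $\pi'$.

There is a $\delta\in\pi'$ with $c(\delta)\neq0$ whose image in $\SL(V/\R v)$ is
hyperbolic. Indeed, take $\delta_0,\delta_1\in\pi'$ with $c(\delta_0)\neq0$ and
$\delta_1$ hyperbolic. Then one of $\delta_0\delta_1^{\pm n}$,
$\delta_0^2\delta_1^{\pm n}$ will do for large $n$. After adding a small
multiple of $c$ to $u$, the element $\delta$ has a non-zero translation
component along $v$. Inverting $\delta$ if necessary, we take this component
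positive.

If $p$ is the expanding eigenvector of $\delta$ and $K$ is linked, the sets
$\delta^nK$ show that $(p,v)$ is a flap. Hence so is $(L(\gamma)p,v)$ for every
$\gamma$. For some $\gamma$ we have $\det(p,L(\gamma)p,v)\neq0$, and this
contradicts Proposition~\ref{sign}.
\end{proof}

Write $L=e^\chi L_0$, with $L_0$ taking values in $\SL_3(\R)$. Then $\chi\neq0$,
since $M$ has no affine structure with parallel volume \cite{CDM}. The kernel of
$L_0$ acts by translations, because there are no contractions. It is thus an
abelian normal subgroup of $\pi$, and so $L_0$ is faithful. By irreducibility,
the Zariski closure of its image is $\SL_3(\R)$, $\SO(2,1)$ or $\SO(3)$.

The image is discrete. Otherwise its closure, and that of $L_0(\pi')$, would
contain the identity component of this simple group. We could then find $\gamma$
with $\chi(\gamma)<-1$ and $L_0(\gamma)$ close to the identity, which would be a
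contraction. In particular, $\SO(3)$ does not occur.

We now replace $\chi$ by $(1-\varepsilon)\chi$ for a small $\varepsilon>0$. The
cocycle $u$ can be deformed along with it, because $H^2(\pi,V)=0$. The new
linear holonomy satisfies
\begin{equation}\label{gap}
\|L(\gamma)\|\geq\|L_0(\gamma)\|^{\varepsilon}\geq1 ,
\end{equation}
so it has no contractions. We pass again to a finite cover on which the holonomy
has connected Zariski closure.

Call a matrix \emph{loxodromic} if its eigenvalues have distinct moduli. In a
Zariski dense subgroup of $\SL_3(\R)$ or $\mathrm{GL}_3(\R)$, such elements are
Zariski dense. Moreover, their pairs of attracting and repelling flags are dense
among all pairs of limit flags \cite{Ben97}. It follows that some loxodromic
element of $L(\pi)$ has no eigenvalue of modulus 1. (In the case of $\SO(2,1)$,
the group $L_0(\pi)$ is cocompact Fuchsian, and by (\ref{gap}) any $\gamma$ with
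$\chi(\gamma)\neq0$ will do.) Squaring, and inverting if necessary, we obtain
$a\in\pi$ with eigenvalues
$$
\lambda_1>1>\lambda_2>\lambda_3>0 .
$$
Let $e_1,e_2,e_3$ be the eigenvectors and $x_1,x_2,x_3$ the corresponding
coordinates, centred at the fixed point of $a$. Let $\Lambda$ be the $x_1$-axis.

\begin{prop}\label{flap}
If a linked set lies in a half-space $\alpha x_2+\beta x_3>0$ with
$\alpha\neq0$, then $(e_3,\alpha e_2)$ is a flap. Such a linked set exists.
\end{prop}
\begin{proof}
Let $K$ be the linked set. On $a^{-n}K$ the coordinate $x_1$ is uniformly
bounded, and
$$
\alpha x_2+\beta(\lambda_3/\lambda_2)^nx_3\geq c\,\lambda_2^{-n}
$$
for some $c>0$. This gives the first statement.

Some translate $\gamma\Lambda$ is skew to $\Lambda$. Otherwise the translates
would be pairwise coplanar, so by irreducibility they would have a common point,
and the structure would be radiant. Skewness is a Zariski open condition on
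$\gamma$, so we may require in addition that
$L(\gamma)e_1\notin\langle e_1,e_2\rangle$. The plane through $\Lambda$ parallel
to $\gamma\Lambda$ then has $\alpha\neq0$. For any linked $K_0$, the sets
$\gamma a^nK_0$ lie in arbitrarily thin neighbourhoods of $\gamma\Lambda$, hence
eventually on one side of that plane.
\end{proof}

\section{An invariant convex domain}

\begin{prop}\label{domain}
$L_0(\pi)$ preserves a properly convex open subset $\Omega$ of the projective
plane.
\end{prop}
\begin{proof}
We may assume that $L_0(\pi)$ is Zariski dense in $\SL_3(\R)$. To a flap $(p,v)$
we associate the nilpotent matrix $x\mapsto\det(p,v,x)\,p$. Let
$\mathcal{C}\subset\mathfrak{sl}_3$ be the closed convex cone generated by these
matrices. It is invariant under conjugation by $\pi$, which we write as
$Y\mapsto\gamma Y$, so it has non-empty interior. Proposition~\ref{sign} says
that
\begin{equation}\label{pos}
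\tr(YY')\geq0\qquad\text{for all } Y,Y'\in\mathcal{C}.
\end{equation}
In particular, $\mathcal{C}$ contains no line. Let $\mathcal{Z}$ be the set of
its elements of rank one.

\medskip\noindent\emph{The limit set.}
Fix an interior point $Y_0$ of $\mathcal{C}$. Map the Cayley graph of $\pi$ to
$\mathcal{C}$ by $\gamma\mapsto\gamma Y_0$, with straight edges, and let
$\mathcal{L}$ be the set of its limit rays at infinity. This set is compact and
invariant, and it is connected because $\pi$ has one end.

Since $\mathcal{C}$ contains no line, $\|\gamma Y_0\|$ is comparable to
$\sigma_1/\sigma_3$, where $\sigma_1\geq\sigma_2\geq\sigma_3$ are the singular
values of $L_0(\gamma)$. Let $\gamma_n\to\infty$, so that
$\sigma_1/\sigma_3\to\infty$, and let $s$ be a generator. By the Cartan
decomposition, a subsequence of the maps $Y\mapsto\gamma_nY/\|\gamma_nY_0\|$
converges. The image of the limit is conjugate into
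$\langle E_{12},E_{13}\rangle$ or $\langle E_{23},E_{13}\rangle$, where the
$E_{ij}$ are the matrix units. Hence the limits $Y$ and $Y'$ obtained from $Y_0$
and $sY_0$ satisfy, for some $k>0$,
\begin{equation}\label{edge}
[Y,Y']\subset\mathcal{Z},\qquad kY-Y'\in\mathcal{C},\qquad kY'-Y\in\mathcal{C}.
\end{equation}
Every ray of $\mathcal{L}$ meets such a segment.

\medskip\noindent\emph{A choice of basis.}
Let $b\in\pi$ be loxodromic with positive eigenvalues, and use its eigenbasis in
decreasing order. The rays of $b^{\pm n}Y_0$ converge to multiples of $E_{13}$
and $E_{31}$. Adjusting a sign and using (\ref{pos}), we get
$E_{13},E_{31}\in\mathcal{C}$. So $Y_{13},Y_{31}\geq0$ on $\mathcal{C}$.

Call $Y\in\mathcal{Z}$ \emph{generic} if $Y_{13}Y_{31}>0$. In that case
$Y_{11}Y_{33}=Y_{13}Y_{31}>0$ and $Y_{22}=-Y_{11}-Y_{33}$. Hence no entry of $Y$
vanishes, and
$$
Y_{12}Y_{21}=Y_{11}Y_{22}<0,\qquad Y_{23}Y_{32}=Y_{22}Y_{33}<0 .
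$$

We can choose $b$ so that $Y_{21}$ and $Y_{32}$ each take both signs on the
generic part of $\mathcal{L}$. To see this, write $Y=p\otimes\ell$, so that $Y$
determines a flag. The ratio $Y_{21}/Y_{31}=p_2/p_3$ is an affine coordinate on
the pencil of lines through the attracting point of $b$. The ratio
$Y_{32}/Y_{31}=\ell_2/\ell_1$ is an affine coordinate on the attracting line.
Both are determined by the attracting flag up to affine changes, and both vanish
at the repelling flag. Now fix a limit flag $f^+$ and five further limit flags
in general position. One of the five, say $f^-$, is extreme for neither
coordinate. It suffices to take $b$ with attracting and repelling flags close to
$f^+$ and $f^-$.

With this choice, $Y_{12}$ and $Y_{23}$ take both signs too. By (\ref{pos}),
none of $\pm E_{12}$, $\pm E_{21}$, $\pm E_{23}$, $\pm E_{32}$ belongs to
$\mathcal{C}$. Suppose that $Y\in\mathcal{Z}$ has $Y_{31}=0$. Then
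$Y_{21}Y_{32}=0$, and the limit ray of $b^{-n}Y$ shows that both factors vanish.
Thus $Y$ is strictly upper triangular with $Y_{12}Y_{23}=0$, and for the same
reason it is a multiple of $E_{13}$. The case $Y_{13}=0$ is symmetric. So the
rays of $E_{13}$ and $E_{31}$ are the only non-generic rays of $\mathcal{Z}$.

\medskip\noindent\emph{Counting ends.}
Put $\tau(Y)=(\sgn Y_{12},\sgn Y_{23})$. Then $\tau(\gamma Y_0)$ is a function
on the vertices of the quotient of the Cayley graph by $\langle b\rangle$. Take
a sequence of edges leaving every finite subset of this quotient, and represent
them as $(\gamma_n,\gamma_ns)$ with $(\gamma_nY_0)_{13}$ comparable to
$(\gamma_nY_0)_{31}$. Any limit $Y$ is then generic, and by (\ref{edge}) so is
the whole segment $[Y,Y']$. It follows that $\tau$ has equal values at the two
ends of all but finitely many edges.

The quotient graph has two ends, since the corresponding cover of $\Sigma$ is an
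annulus. A generic ray of $\mathcal{L}$ is a limit of edges which leave every
finite subset of this graph. Therefore $\tau$ takes at most two values on the
generic part of $\mathcal{L}$, and by the choice of $b$ they are opposite. So
$Y_{12}Y_{23}=Y_{13}Y_{22}$ has constant sign there, and hence so has
$p_1/p_3=Y_{11}/Y_{31}$.

The points $[p]$ with $p\otimes\ell\in\mathcal{L}$ thus form a compact connected
invariant set which misses one of the lines $p_1\pm p_3=0$. By connectedness,
its convex hull does not depend on the affine chart containing it, so the hull
is invariant. By irreducibility it has non-empty interior $\Omega$.
\end{proof}

\section{Laminations and the end of the proof}

As $L_0$ is discrete and faithful, $\Omega/\pi$ is a closed surface, and
$\Omega$ is strictly convex \cite{Benz,Ben04}. Passing to a double cover if
necessary, $L$ preserves a convex cone $\widehat\Omega$ over $\Omega$, and it
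then preserves the orientation of $\Omega$. We write $d$ for the Hilbert
distance on $\Omega$. Uniform positive constants are denoted by $c$ and $C$, and
$\asymp$ means equality up to such factors.

Choose a smooth $\rho$-equivariant map $s\colon\Omega\to\R^3$ and an
$L$-equivariant continuous family of norms $\|\cdot\|_x$ on $V$, with dual norms
on $V^*$. After rescaling the norms, all the sets
$$
K_x=\{\,s(x)+v : \|v\|_x\leq1\,\}
$$
are linked. Let $\hat x\in\widehat\Omega$ be the vector over $x$ with
$\|\hat x\|_x=1$. By compactness, $\|\eta\|_x\asymp\eta(\hat x)$ for all $\eta$
in the closed dual cone.

For $y$ in a compact set and $x$ near $\gamma y$, we have
$\|\hat x\|_y\asymp\|L(\gamma)\|$. Moreover, $x$ is at Euclidean distance at
least $c\|L_0(\gamma)\|^{-3}$ from $\partial\Omega$, so
$d(x,y)\leq C+C\log\|L_0(\gamma)\|$. By (\ref{gap}) and equivariance,
$$
\|\hat x\|_y\geq c\,e^{c\,d(x,y)}\qquad\text{for all }x,y\in\Omega .
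$$
Let $y$ precede $x$ on an oriented chord of $\Omega$, and let $\eta$ be a
supporting covector at its initial endpoint, positive on $\widehat\Omega$.
Decomposing $\hat x$ and $\hat y$ along the two endpoints, we find
\begin{equation}\label{chord}
\|\eta\|_x/\|\eta\|_y\asymp\eta(\hat x)/\eta(\hat y)\asymp\|\hat x\|_y
\geq c\,e^{c\,d(x,y)} .
\end{equation}
Integration along the chord then gives
\begin{equation}\label{int}
|\eta(s(x)-s(y))|\leq C\|\eta\|_x .
\end{equation}

For an oriented chord $l$, let $\xi_l$ be a covector which vanishes on $l$ and
is positive to its left. It is determined up to a positive factor.

\begin{prop}\label{descent}
For each sign $\epsilon=\pm1$ and each $B\geq1$, there are an oriented chord $l$
and points $x$ preceding $x'$ on $l$ such that $\xi=\epsilon\xi_l$ satisfies
\begin{equation}\label{drop}
\xi(s(x))-\|\xi\|_x>\xi(s(x'))+B\|\xi\|_{x'} .
\end{equation}
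\end{prop}
\begin{proof}
We first represent each non-zero class $[w]\in H^1(\pi,V^*)$ by a lamination.
The cocycle $w$ defines an affine action of $\pi$ on $V^*$. Choose a smooth map
$t\colon\Omega\to V^*$ equivariant for this action, and a linearly equivariant
continuous family $\eta_y$ in the open dual cone. By (\ref{chord}), we have
$\|\hat x\|_{y'}\leq Ce^{-c\,d(y,y')}\|\hat x\|_y$ for $y'$ between $y$ and $x$.
Integrating $dt$ along the segment, we obtain a constant $R$ such that
$$
|(t(y)-t(x))(\hat x)|\leq R\,\eta_y(\hat x)\qquad\text{for all }x,y\in\Omega .
$$
Hence $G=\inf_y\,(t(y)+R\eta_y)$ is a finite concave function on
$\widehat\Omega$, and it dominates the linear functions $t(y)-R\eta_y$. It is
not linear, since $[w]\neq0$. Let $F$ be the supremum of all linear functions
below $G$. It is convex, and $dF$ is equivariant for the affine action.

Work in an affine chart containing $\overline\Omega$, and let $m$ be a
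supporting affine function of $F$. The function $G-m$ is concave, non-negative
and not identically zero, so it is positive on $\Omega$. Let
$Z\subset\partial\Omega$ be the set where its lower limit is 0. By convexity,
$F=m$ on $\Omega\cap\conv Z$. At any other point of $\Omega$, we can raise $m$
slightly while keeping it below $G$. So the contact set of $m$ is exactly
$\Omega\cap\conv Z$.

Consequently, $F$ is locally affine outside a closed invariant union of disjoint
chords, and its subdifferential is constant along each of these chords. If $m_1$
and $m_2$ support $F$ along two of them, then $m_2-m_1$ is non-positive on the
first and non-negative on the second. Along a short transversal, $dF$ therefore
has bounded variation, and its derivative towards the left is $\xi_l\,d\mu(l)$
for a positive transverse measure $\mu$. The closed current $d(dF)$ represents
$[w]$, and $ds$ represents $[u]$. Up to a fixed sign, their cup product is thus
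$$
I(w)=\int_{\Omega/\pi}\xi_l(ds|_l)\,d\mu(l).
$$
The integrand does not depend on the orientation of $l$. The structure is not
radiant, so $[u]\neq0$. By Poincar\'e duality we can choose $w$ with
$\epsilon I(w)<0$.

Suppose that (\ref{drop}) never holds. On each oriented chord put
$$
\varphi_l(x)=\inf_{x'\geq x}\bigl(\xi(s(x'))+B\|\xi\|_{x'}\bigr)-\xi(s(x)).
$$
Then $|\varphi_l(x)|\leq B\|\xi\|_x$, and $\xi\circ s+\varphi_l$ is
non-decreasing along $l$. Let $\bar l$ be the reversed chord, with
$\xi_{\bar l}=-\xi_l$, and put $\theta_l=\frac12(\varphi_l-\varphi_{\bar l})$.
Then $\xi\circ s+\theta_l$ is non-decreasing as well. The family $\theta_l$ is
Borel, locally bounded, invariant under $\pi$, and homogeneous and odd in
$\xi_l$. Integration by parts along the leaves, with a partition of unity on
$\Omega/\pi$, gives $\int d\theta_l\,d\mu(l)=0$. Therefore $\epsilon I(w)\geq0$,
a contradiction.
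\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We return to the element $a$ and the line $\Lambda$ of Section~6. The point
$[e_1]$ lies on $\partial\Omega$, and $\langle e_1,e_2\rangle$ is a supporting
line there. Hence $\xi_l(e_2)$ has the same non-zero sign for all oriented
chords $l$ ending at $[e_1]$. We choose $e_2$ so that it is positive.

Fix $\epsilon=\pm1$, and take $l,x,x',\xi$ from Proposition~\ref{descent}, with
$B$ large. Let $\eta$ be a supporting covector at the initial endpoint $p^-$ of
$l$. There is a translate $\gamma\Lambda$, with a point $q$ and a direction
vector $p$ in the closure of $\widehat\Omega$, such that
$$
\|q-s(x')\|_{x'}\leq C,\qquad \|p\|_{x'}=1,\qquad \eta(p)\geq c\|\eta\|_{x'} .
$$
Indeed, we may assume that $x'$ lies in a fixed compact set. Of two fixed
translates with different directions, one then satisfies the last condition, by
strict convexity.

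Put $\xi'=\xi-k\eta$ with $k=\xi(p)/\eta(p)$, so that
$|k|\,\|\eta\|_{x'}\leq C\|\xi\|_{x'}$. This covector vanishes on the chord $l'$
from $p^-$ to $[p]$, and it agrees with $\xi$ on $\ker\eta$. So it is a positive
multiple of $\epsilon\xi_{l'}$. For $y\in K_x$, the estimates (\ref{chord}) and
(\ref{int}) give $|\eta(y-q)|\leq C\|\eta\|_{x'}$. Together with (\ref{drop}),
this yields
$$
\xi'(y-q)=\xi(y-s(x'))+\xi(s(x')-q)-k\,\eta(y-q)>(B-C)\|\xi\|_{x'} ,
$$
with $C$ independent of $B$. Take $B>C$. Then the linked set $\gamma^{-1}K_x$
lies in a half-space $\alpha x_2+\beta x_3>0$ with $\sgn\alpha=\epsilon$.

By Proposition~\ref{flap}, both $(e_3,e_2)$ and $(e_3,-e_2)$ are flaps.
Proposition~\ref{sign} then forces
$$
\det\bigl(e_3,L(\gamma)e_3,e_2\bigr)\,
\det\bigl(e_3,L(\gamma)e_3,L(\gamma)e_2\bigr)=0
\qquad\text{for all }\gamma\in\pi .
$$
The Zariski closure of $L(\pi)$ is connected, so one of the two factors vanishes
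identically. This contradicts irreducibility and completes the proof.
\end{proof}

\section{Final comments}

Both topological hypotheses of Theorem~\ref{main} are needed. Circle bundles
over the torus have complete affine structures for every Euler number. The
product of a closed hyperbolic surface with a circle is a quotient of the
interior of a light cone, and this structure is convex.

Whether a manifold with $\widetilde{\SL}_2(\R)$ geometry has any affine
structure at all is not decided here. By what we have proved, such a structure
must violate (H). Its holonomy must then contain a contraction, and its
decomposition in the sense of \cite{ChoiDec} must contain a piece other than the
2-convex ones. Our argument stops at Proposition~\ref{hartogs} in that case,
because a point where (H) fails can contribute to the kernel of
$H_1(N_U)\to H_1(N)$.

\end{document}
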